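\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}_{-}}
\newcommand{\Ima}{\operatorname{Im}}

\title{Non-scattering obstacles and real-rooted lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A wave number is non-scattering for a sound-soft obstacle if some incident wave of that wave number produces no scattered field. Ellipsoids have infinitely many non-scattering wave numbers.

We prove that this property characterizes ellipsoids among algebraic ovaloids of all degrees and in all dimensions. For any other algebraic ovaloid, only finitely many Dirichlet eigenvalues have an eigenfunction that continues analytically to the whole space. No restriction is placed on the incident waves or on the growth of the continuation. The main step is to show that a hypersurface without real points at infinity, which is nodal for arbitrarily large wave numbers, meets some real line in real points only.
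\end{abstract}
\maketitle

\section{Introduction}

An obstacle placed in a wave field normally scatters it. A sound-soft obstacle $D\subset\R^n$ fails to do so exactly when the incident wave already vanishes on $\partial D$, and in that case the wave restricts to a Dirichlet eigenfunction of $D$. There are two familiar examples. The eigenfunctions of a box are finite sums of plane waves, and those of a ball are built from Bessel functions and spherical harmonics. For both shapes every eigenfunction is the restriction of a bounded wave on $\R^n$, so the obstacle is invisible to suitable waves of arbitrarily high frequency.

Throughout, $n\ge2$, and a \emph{wave} with wave number $k>0$ is a solution of
\[
\Delta u+k^2u=0\qquad\text{on all of }\R^n .
\]
The incident fields of scattering theory are the \emph{Herglotz waves}
\[
u(x)=\int_{S^{n-1}}e^{ik\,x\cdot\omega}g(\omega)\,d\omega,\qquad g\in L^2(S^{n-1}).
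\]

\begin{Def}[Non-scattering wave number]
A number $k>0$ is \emph{non-scattering} for a bounded domain $D$ if some non-zero Herglotz wave with wave number $k$ vanishes on $\partial D$.
\end{Def}

These are the wave numbers at which the far field operator of $D$ is not injective \cite[Chapter 3]{CK}. Equivalently, the scattering matrix has the eigenvalue $1$. We are concerned with the following question.
\begin{quote}
\emph{Which smooth obstacles have infinitely many non-scattering wave numbers? Which have infinitely many Dirichlet eigenvalues with an eigenfunction that extends to a wave?}
\end{quote}
Ellipsoids have both properties. Near a regular point, the zero set of a wave is an analytic hypersurface, so the question is really about analytic boundaries. There is no local obstruction for these: by the Cauchy--Kovalevskaya theorem, an analytic hypersurface is locally nodal for every $k$.

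We study algebraic boundaries. Call a non-constant polynomial $\psi\in\R[x_1,\ldots,x_n]$ \emph{elliptic} if its leading homogeneous part has no zero in $\R^n\setminus\{0\}$. A \emph{patch} of $\psi$ is a non-empty relatively open subset of its real zero set on which $\nabla\psi\ne0$. Our first result shows that the two halves of the question coincide for such boundaries.

\begin{thm}[Automatic boundedness]\label{thm: herglotz}
Let $\psi$ be elliptic and irreducible over $\C$. Every wave that vanishes on a patch of $\psi$ is a Herglotz wave.
\end{thm}

An \emph{algebraic ovaloid} is a non-singular convex hypersurface, positively curved if $n\ge 3$, which is the real zero set of an elliptic polynomial; see Definition~\ref{def: ovaloid}. Examples are $x^4+y^4=1$ and $x^4+y^4+z^4+x^2+y^2+z^2=1$. Every convex body can be approximated by bodies with such a boundary. Theorem~\ref{thm: main} answers the question for this class.

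\medskip

\textbf{We prove that a domain bounded by an algebraic ovaloid has infinitely many non-scattering wave numbers if and only if it is an ellipsoid. In every other case, only finitely many Dirichlet eigenvalues have an eigenfunction that extends analytically to $\R^n$.}

\medskip

We do not settle the question for arbitrary analytic obstacles; Remark~\ref{rem: scope} describes what is left.

The problem comes from the inside--outside duality of Doron and Smilansky \cite{DS}, which relates the Dirichlet spectrum of a billiard to its scattering matrix. Berry \cite{Berry} discussed the difficulty of representing eigenfunctions by real plane waves. Eckmann and Pillet \cite{EP} proved a weak form of the duality in the plane. They showed by examples that the strong form, in which the scattering matrix has the eigenvalue $1$ at each Dirichlet eigenvalue, cannot be expected in general. Our result determines the algebraic ovaloids for which the strong form holds, and shows that for all others it fails at all but finitely many eigenvalues.

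For penetrable media, corners and other boundary singularities force scattering under suitable hypotheses \cite{BPS,CV,SS}. Vogelius and Xiao \cite{VX} proved finiteness theorems for plane waves and for Herglotz waves with a prescribed density. In our setting the density is arbitrary and may change with $k$, and we know of no earlier characterization of this kind. The statement resembles the theorem of Berenstein and Yang \cite{BY} that only balls have infinitely many overdetermined Neumann eigenvalues. It is also a spectral counterpart of the Khavinson--Shapiro conjecture \cite{KS} on polynomial and entire solutions of the Dirichlet problem. Render \cite{Render} proved that conjecture for a class of algebraic boundaries containing the elliptic ones, and its polynomial form was recently proved in the plane \cite{SZ,LR}.

The proof continues the wave to $\C^n$ and rescales it around a point where it is largest relative to a weight, in the spirit of Wiman--Valiron theory \cite{Hayman}. The limit is a beam along a complexified real line, and such a beam cannot vanish on a hypersurface that crosses the line at a non-real point. Complexification was used by Bourgain and Rudnick \cite{BR} to rule out persistent nodal hypersurfaces on flat tori. Zelditch \cite{Zelditch} showed, under an ergodicity assumption, that the complex zeros of eigenfunctions along a geodesic condense on its real points. Our argument finds one line on which the zeros are exactly real, with no dynamical assumption.

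\section{Preliminaries and results}

\subsection{Preliminaries}
For $z,z'\in\C^n$ we write $z\cdot z'=\sum z_iz_i'$ for the bilinear product and $|z|$ for the Hermitian norm. The open lower half-plane is $\HH$. The homogeneous parts of a polynomial $\psi$ of degree $d$ are $\psi_0,\ldots,\psi_d$, and
\[
V(\psi)=\{z\in\C^n\mid\psi(z)=0\},\qquad \Sigma(\psi)=V(\psi)\cap\R^n .
\]
\emph{Irreducible} means irreducible over $\C$ unless stated otherwise.

Every wave $u$ extends to an entire function on $\C^n$, because $e^{kx_0}u(x)$ is harmonic on $\R^{n+1}$. We use the same letter for the extension. If $u$ is bounded on $\R^n$, as Herglotz waves are, then its Fourier transform is supported on the sphere of radius $k$. The Paley--Wiener--Schwartz and Phragm\'en--Lindel\"of theorems then give
\begin{equation}\label{eq: bernstein}
|u(z)|\le e^{k|\Ima z|}\sup_{\R^n}|u|,\qquad z\in\C^n .
\end{equation}

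\begin{lem}\label{lem: patch}
Let $\psi\in\R[x_1,\ldots,x_n]$ be irreducible. If an entire function $F$ vanishes on a patch of $\psi$, then $F=\psi v$ with $v$ entire.
\end{lem}
\begin{proof}
Near a point of the patch, $V(\psi)$ is the graph of a holomorphic function of $n-1$ coordinates, and the patch is the part of the graph over the real points. Hence $F$ vanishes on an open subset of $V(\psi)$. The non-singular part of an irreducible variety is connected and dense, so $F$ vanishes on $V(\psi)$. Thus $F/\psi$ is holomorphic outside $\{\psi=0,\ \nabla\psi=0\}$. This set has codimension at least two, and is therefore removable.
\end{proof}

\begin{Def}[Algebraic ovaloid]\label{def: ovaloid}
The boundary $\Sigma$ of a bounded convex domain is an \emph{algebraic ovaloid} if
\begin{enumerate}
\item $\Sigma=\Sigma(\psi)$ for an elliptic polynomial $\psi$ with $\nabla\psi\ne0$ on $\Sigma$, and
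\item either $n=2$, or $\Sigma$ has positive Gaussian curvature.
\end{enumerate}
\end{Def}

For instance, $\Sigma(\psi)$ is an algebraic ovaloid if $\psi$ is elliptic, takes a negative value, and has positive definite Hessian everywhere. If a polytope is given by linear inequalities $\ell_i(x)\le1$, this applies to
\[
\psi(x)=\sum_i\Big(\frac{\ell_i(x)+M}{1+M}\Big)^{2p}+\varepsilon|x|^2-1 .
\]
For fixed large $M$ these ovaloids approximate the boundary of the polytope as $p\to\infty$ and $\varepsilon\to0$.

\subsection{Main result}
The following fact is classical in low dimensions, where it follows from the theory of Mathieu functions and ellipsoidal wave functions \cite{Arscott}. We include a short proof for all $n$.

\begin{thm}[Ellipsoids]\label{thm: ellipsoid}
Every Dirichlet eigenfunction of an ellipsoid is the restriction of a Herglotz wave.
\end{thm}

Our main theorem is a strong converse.

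\begin{thm}[Non-scattering implies ellipsoid]\label{thm: main}
Let $D\subset\R^n$ be the convex domain bounded by an algebraic ovaloid. The following are equivalent:
\begin{enumerate}
\item $D$ is an ellipsoid.
\item Every Dirichlet eigenfunction of $D$ is the restriction of a Herglotz wave.
\item $D$ has infinitely many non-scattering wave numbers.
\item Infinitely many Dirichlet eigenvalues of $D$ have an eigenfunction with a real-analytic extension to $\R^n$.
\end{enumerate}
\end{thm}

We prove a local statement, which also covers sound-hard obstacles.

\begin{thm}\label{thm: local}
Let $\Sigma$ be an algebraic ovaloid that does not bound an ellipsoid. There is $k_0$ such that, for every non-zero wave $u$ with wave number $k>k_0$,
\begin{enumerate}
\item $u$ does not vanish on any non-empty open subset of $\Sigma$;
\item if $u$ is bounded, its normal derivative does not vanish on any non-empty open subset of $\Sigma$.
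\end{enumerate}
\end{thm}

In particular, any bounded domain whose boundary contains an open piece of such a $\Sigma$ has only finitely many non-scattering wave numbers, whatever the rest of its boundary is.

\subsection{Real-rooted lines and breakdown of Theorem~\ref{thm: main}}
Let $\psi$ be elliptic of degree $d$, and let $y\in\R^n$ and $\omega\in S^{n-1}$. The polynomial $t\mapsto\psi(y+t\omega)$ has leading coefficient $\psi_d(\omega)\ne0$, so it has $d$ complex zeros.

\begin{Def}[Real-rooted line]
The line $y+\R\omega$ is \emph{real-rooted} for $\psi$ if all zeros of $t\mapsto\psi(y+t\omega)$ are real.
\end{Def}

The central step does not use convexity.

\begin{thm}\label{thm: line}
Let $\psi$ be elliptic and irreducible. Let $u_j$ be non-zero bounded waves with wave numbers $k_j\to\infty$. Assume either that each $u_j$ vanishes on a patch of $\psi$, or that each $\nabla\psi\cdot\nabla u_j$ does. Then $\psi$ has a real-rooted line. Moreover, for any given $b\in\R^n$, the line can be chosen so that $b\cdot\nabla\psi$ vanishes at every multiple zero of $\psi$ on it.
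\end{thm}

The geometry enters through an elementary statement.

\begin{prop}\label{prop: ovaloid}
Every algebraic ovaloid $\Sigma$ has an irreducible defining polynomial $\psi$ as in Definition~\ref{def: ovaloid}. If this $\psi$ satisfies the conclusion of Theorem~\ref{thm: line}, then $\Sigma$ bounds an ellipsoid.
\end{prop}

\begin{rem}\label{rem: scope}
Theorems~\ref{thm: herglotz} and~\ref{thm: line} give finiteness for every irreducible elliptic polynomial without a real-rooted line, whether or not its zero set is convex. They give no information on transcendental boundaries or on hypersurfaces with real points at infinity. They also leave undecided the polynomials of degree greater than two that satisfy the conclusion of Theorem~\ref{thm: line}. The constant $k_0$ comes from a compactness argument and is not explicit, and we do not know whether the finite exceptional set can be non-empty for an algebraic ovaloid.
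\end{rem}

\subsection{Summary and structure of the paper}
A wave that vanishes on a real patch must vanish on the whole complex hypersurface. The part of that hypersurface near infinity forces the wave to be bounded. At high frequency, its non-real points then obstruct propagation along every line that is not real-rooted. A line meets a strictly convex hypersurface at most twice, and this leads to degree two.

Section~\ref{sec: herglotz} proves Theorem~\ref{thm: herglotz}, and Section~\ref{sec: line} proves Theorem~\ref{thm: line}. Section~\ref{sec: ovaloids} contains the facts about ovaloids. Ellipsoids are treated in Section~\ref{sec: ellipsoid}, and the main theorems are deduced in Section~\ref{sec: main}. One estimate used in Section~\ref{sec: line} is proved in the appendix.

\section{Proof of Theorem~\ref{thm: herglotz}, and Neumann series}\label{sec: herglotz}
Brelot and Choquet \cite{BC} observed that a non-zero harmonic polynomial has no non-constant non-negative factor, because a spherical harmonic is orthogonal to polynomials of lower degree. Render \cite{Render} developed quantitative forms of this observation for entire functions. We apply the same orthogonality to an expansion in Bessel functions.

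Fix $k>0$, put $\gamma=(n-2)/2$, and define the entire functions
\[
j_m(r)=(kr)^{-\gamma}J_{m+\gamma}(kr),\qquad m\ge0.
\]
The function $j_m$ vanishes to order $m$ at $0$. We use three classical facts; see \cite[\S3.2, \S5.2, \S\S16.11--16.13]{Watson} for the first two and \cite[Chapter 9]{AAR} for the third.
\begin{enumerate}
\item[(i)] For $m\ge1$,
\[
r^{-1}j_m=\frac{k}{2(m+\gamma)}\,(j_{m-1}+j_{m+1}).
\]
\item[(ii)] Every entire function $f(r)=\sum_qc_qr^q$ has a unique locally uniformly convergent \emph{Neumann series} $f=\sum_mf_mj_m$. The coefficient $f_0$ is a multiple of $c_0$, and for $m\ge1$
\[
f_m=(m+\gamma)\sum_{0\le i\le m/2}2^{m+\gamma-2i}\,\frac{\Gamma(m+\gamma-i)}{i!}\,k^{2i-m}c_{m-2i}.
\]
\item[(iii)] If $Y$ is a spherical harmonic of degree $m$ and $\theta\in S^{n-1}$, then
\[
\int_{S^{n-1}}e^{ikr\,\theta\cdot\omega}Y(\omega)\,d\omega=(2\pi)^{n/2}i^m\,j_m(r)Y(\theta).
\]
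\end{enumerate}
By (ii) and Cauchy's estimates, for $m\ge2$ and $R>0$,
\begin{equation}\label{eq: neumann bound}
|f_m|\le 2^\gamma e^{k^2R^2/4}\,\Gamma(m+\gamma+1)\Big(\frac{2}{kR}\Big)^m\max_{|r|=R}|f(r)| .
\end{equation}

\begin{lem}\label{lem: sequence}
Let $d\ge1$, and let $a_p\ge0$ satisfy $a_p=O(\varepsilon^p\,p!)$ for every $\varepsilon>0$. Assume that for some $C>0$
\begin{equation}\label{eq: recurrence}
a_p\le C\max_{|m-p|\le d}\,p^{-\max(1,|m-p|)}\,a_m\qquad\text{for all }p\ge4d .
\end{equation}
Then $a_p=O(2^{-p})$.
\end{lem}
\begin{proof}
Put $B=2C+2$ and fix an integer $p_1>\max(4d,B,2^dC)$. For an integer $M\ge p_1$ define weights by $\beta_0=1$ and
\[
\beta_{q+1}=2\beta_q\quad(q<M),\qquad \beta_{q+1}=\frac Bq\,\beta_q\quad(q\ge M).
\]
By the growth assumption $\beta_pa_p\to0$, so this sequence has a maximum $A$. We may assume $A>0$.

Suppose the maximum is attained at some $p\ge p_1$. All ratios $\beta_{q+1}/\beta_q$ are at most $2$, and for $p\le q<p+d$ they are at least $B/(2p)$. Therefore
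\[
\frac{\beta_p}{\beta_m}\le2^d\quad(p-d\le m\le p),\qquad
\frac{\beta_p}{\beta_m}\le\Big(\frac{2p}B\Big)^{m-p}\quad(p<m\le p+d).
\]
Multiplying \eqref{eq: recurrence} by $\beta_p$ gives
\[
A\le C\max\Big(\frac{2^d}{p},\frac2B\Big)A<A,
\]
which is absurd. Hence $A=\max_{p<p_1}2^pa_p$, independently of $M$. Thus $2^pa_p\le A$ for all $p\le M$, and $M$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: herglotz}]
Let $u$ be the wave and $d=\deg\psi$. By Lemma~\ref{lem: patch}, $u=\psi v$ with $v$ entire. For $\theta\in S^{n-1}$ expand
\[
u(r\theta)=\sum_mY_m(\theta)j_m(r),\qquad r^dv(r\theta)=\sum_mv_m(\theta)j_m(r).
\]
By (ii), $v_m=0$ for $m<d$, and in general $v_m$ is the restriction to the sphere of a polynomial of degree at most $m-d$.

The inner product of $u(r\,\cdot)$ with a spherical harmonic of degree $\ell$ is a regular solution of the corresponding Bessel equation, so it is a multiple of $j_\ell(r)$. By uniqueness of Neumann series, $Y_m$ is orthogonal to all spherical harmonics of degree $\ell\ne m$. So $Y_m$ is a spherical harmonic of degree $m$, and in particular
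\begin{equation}\label{eq: orthogonal}
\int_{S^{n-1}}Y_m\,\overline{v_m}\,d\theta=0 .
\end{equation}

Let $1\le i\le d\le m$. Applying (i) $i$ times gives
\[
r^{-i}j_m=\sum_{|p-m|\le i}b^{(i)}_{p,m}\,j_p,\qquad |b^{(i)}_{p,m}|\le\Big(\frac{k}{m-i+1}\Big)^i .
\]
We compare Neumann coefficients in the identity
\[
u(r\theta)=\sum_{i=0}^d\psi_{d-i}(\theta)\,r^{-i}\big(r^dv(r\theta)\big).
\]
This may be done term by term, since each Neumann coefficient depends on finitely many Taylor coefficients. The result is
\begin{equation}\label{eq: banded}
Y_p=\psi_d\,v_p+\sum_{i=1}^d\psi_{d-i}\sum_{m\ge d,\ |m-p|\le i}b^{(i)}_{p,m}\,v_m .
\end{equation}
For $p\ge4d$, the coefficients in this sum satisfy $|b^{(i)}_{p,m}|\le(2k/p)^i$.

Put $a_p=\|v_p\|_{L^2(S^{n-1})}$. Since $\psi$ is elliptic and the sphere is connected, $\psi_d$ has constant sign on it, so
\[
\Big|\int_{S^{n-1}}\psi_d|v_p|^2\,d\theta\Big|\ge c\,a_p^2,\qquad c=\min_{S^{n-1}}|\psi_d|>0.
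\]
Take the inner product of \eqref{eq: banded} with $v_p$, and use \eqref{eq: orthogonal} and the Cauchy--Schwarz inequality. This gives \eqref{eq: recurrence}, with $C$ depending on $\psi$ and $k$. The growth assumption of Lemma~\ref{lem: sequence} follows from \eqref{eq: neumann bound}, since $R$ is arbitrary.

Hence $a_p=O(2^{-p})$, and \eqref{eq: banded} gives $\|Y_p\|_{L^2}=O(2^{-p})$. By (iii), $u$ is the Herglotz wave with density $(2\pi)^{-n/2}\sum_pi^{-p}Y_p$.
\end{proof}

\section{Rescaling along a ray and a proof of Theorem~\ref{thm: line}}\label{sec: line}
We need to translate $\psi$ by imaginary vectors, so we allow complex lower order terms.

\begin{prop}\label{prop: half-plane}
Let $\chi\in\C[z_1,\ldots,z_n]$ be irreducible of degree $d$, and assume that $\chi_d$ is real and has no zero in $\R^n\setminus\{0\}$. Let $u_j$ be non-zero bounded waves with wave numbers $k_j\to\infty$. Assume one of the following:
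\begin{enumerate}
\item[(D)] $u_j=0$ on $V(\chi)$ for all $j$;
\item[(N)] $\nabla\chi\cdot\nabla u_j=0$ on $V(\chi)$ for all $j$.
\end{enumerate}
Then there are $y\in\R^n$ and $\omega\in S^{n-1}$ with $\chi(y+t\omega)\ne0$ for all $t\in\HH$.
\end{prop}

We choose the center of the rescaling by a maximization. For a non-zero bounded wave $u$ with wave number $k$, put
\[
m_u(z)=|u(z)|\,e^{-k|\Ima z|},\qquad w(z)=\frac{|\Ima z|^n}{(1+|z|)^{n+1}} .
\]
The function $m_u$ is bounded by \eqref{eq: bernstein}, and $w$ tends to zero at infinity. So $m_uw$ attains a positive maximum on $\C^n$. The next lemma keeps the maximum away from the real space. It is proved in the appendix.

\begin{lem}\label{lem: depth}
There is $c_n>0$, depending only on $n$, such that if $k\ge1$ and $m_uw$ attains its maximum at $z$, then $|\Ima z|\ge c_n(1+|z|)$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop: half-plane}]
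We may assume $k_j\ge1$, and we pass to subsequences freely. Let $z_j$ maximize $m_{u_j}w$. Write
\[
z_j=x_j-is_j\omega_j,\qquad \rho_j=1+|z_j|,\qquad\lambda_j=k_j\rho_j,
\]
with $x_j\in\R^n$, $s_j>0$ and $\omega_j\in S^{n-1}$. Then $\lambda_j\to\infty$. By Lemma~\ref{lem: depth} we may assume
\[
\frac1{\rho_j}\to\kappa\in[0,1],\qquad \frac{x_j}{\rho_j}\to y,\qquad\omega_j\to\omega,\qquad\frac{s_j}{\rho_j}\to s\in[c_n,1].
\]
The proof has three parts.

\medskip
\textbf{First part: the limiting beam.}
Choose a real orthogonal matrix $O_j$ whose last column is $\omega_j$. For $(X,t)\in\C^{n-1}\times\C$ define
\[
T_j(X,t)=x_j+\rho_j\,O_j\big(\lambda_j^{-1/2}X,\ t\big),\qquad
\varphi_j(X,t)=\frac{e^{-i\lambda_jt}\,u_j(T_j(X,t))}{m_{u_j}(z_j)} .
\]
Since $T_j(0,-is_j/\rho_j)=z_j$, we have
\begin{equation}\label{eq: normalization}
|\varphi_j(0,-is_j/\rho_j)|=1 .
\end{equation}
In the new coordinates the Laplacian is $\rho_j^{-2}(\lambda_j\Delta_X+\partial_t^2)$, so the Helmholtz equation becomes
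\begin{equation}\label{eq: rescaled}
\Delta_X\varphi_j+2i\,\partial_t\varphi_j+\lambda_j^{-1}\partial_t^2\varphi_j=0 .
\end{equation}

Let $t\in\HH$. Then $|e^{-i\lambda_jt}|=e^{-\lambda_j|\Ima t|}$, while
\[
k_j|\Ima T_j|=\lambda_j\sqrt{|\Ima t|^2+\lambda_j^{-1}|\Ima X|^2}\le\lambda_j|\Ima t|+\frac{|\Ima X|^2}{2|\Ima t|}.
\]
We also have $w(z_j)\le1/\rho_j$ and $|\Ima T_j|\ge\rho_j|\Ima t|$. The choice of $z_j$ therefore gives
\[
\frac{m_{u_j}(T_j)}{m_{u_j}(z_j)}\le\frac{w(z_j)}{w(T_j)}\le\Big(\frac{1+|T_j|}{\rho_j}\Big)^{n+1}|\Ima t|^{-n}.
\]
Moreover, $(1+|T_j|)/\rho_j\to\kappa+|y+t\omega|$ locally uniformly. Hence the $\varphi_j$ are locally uniformly bounded on $\C^{n-1}\times\HH$. By Montel's theorem we may assume that they converge there, locally uniformly with all derivatives, to a holomorphic function $\varphi$. The limit satisfies
\begin{equation}\label{eq: limit bound}
|\varphi(X,t)|\le\frac{(\kappa+|y+t\omega|)^{n+1}}{|\Ima t|^n}\,\exp\Big(\frac{|\Ima X|^2}{2|\Ima t|}\Big).
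\end{equation}
By \eqref{eq: normalization} and \eqref{eq: rescaled},
\begin{equation}\label{eq: paraxial}
|\varphi(0,-is)|=1,\qquad \partial_t\varphi=\tfrac i2\Delta_X\varphi .
\end{equation}

\medskip
\textbf{Second part: the limiting hypersurface.}
The polynomials $P_j(X,t)=\rho_j^{-d}\chi(T_j(X,t))$ converge coefficientwise to
\[
P(t)=\sum_{i=0}^d\kappa^{d-i}\chi_i(y+t\omega),
\]
which is independent of $X$ and has degree exactly $d$. We claim that $P$ has no zero in $\HH$. Suppose that $P(t_0)=0$ with $t_0\in\HH$. This zero may be multiple.

Each $P_j$ is irreducible, and its coefficient of $t^d$ is the non-zero constant $\chi_d(\omega_j)$. So its discriminant with respect to $t$ is a non-zero polynomial $\delta_j(X)$, of degree bounded independently of $j$. After multiplying the $\delta_j$ by constants, we may assume that they converge to a non-zero polynomial $\delta$. Choose an open ball $B\subset\C^{n-1}$ on whose closure $\delta$ has no zero.

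For large $j$, the zeros of $P_j(X,\cdot)$ are simple for all $X\in B$, and so they are given by $d$ holomorphic functions on $B$. Since $P_j\to P$, these zeros approach those of $P$, with multiplicities, uniformly on $B$. As $B$ is connected, one of the $d$ functions, say $\tau_j$, converges to $t_0$ uniformly on $B$. By Cauchy's estimates, $\nabla\tau_j\to0$ at every point of $B$.

In case (D) we have $\varphi_j(X,\tau_j(X))=0$, and therefore $\varphi(X,t_0)=0$ for $X\in B$.

In case (N) the hypothesis reads
\[
\nabla_XP_j\cdot\nabla_X\varphi_j+\partial_tP_j\,\big(i\varphi_j+\lambda_j^{-1}\partial_t\varphi_j\big)=0\qquad\text{on }\{P_j=0\}.
\]
On the graph of $\tau_j$ we have $\partial_tP_j\ne0$ and $\nabla_XP_j=-\partial_tP_j\,\nabla\tau_j$. Hence, on this graph,
\[
i\varphi_j+\lambda_j^{-1}\partial_t\varphi_j-\nabla\tau_j\cdot\nabla_X\varphi_j=0,
\]
and again $\varphi(X,t_0)=0$ for $X\in B$.

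In both cases the entire function $\varphi(\cdot,t_0)$ vanishes identically. By the equation in \eqref{eq: paraxial}, so does $\partial_t^q\varphi(\cdot,t_0)$ for every $q$. Thus $\varphi\equiv0$, which contradicts $|\varphi(0,-is)|=1$. The claim follows.

\medskip
\textbf{Third part: the beam does not escape to infinity.}
Suppose that $\kappa=0$. Then $P(t)=\chi_d(y+t\omega)$ is a real polynomial of degree $d$ with no zero in $\HH$, so it has a real zero $t_1$. The assumption on $\chi_d$ forces $y+t_1\omega=0$. Put
\[
h(X,\tau)=\varphi(X,t_1-i\tau),\qquad X\in\R^{n-1},\quad\tau>0 .
\]
By \eqref{eq: paraxial} and \eqref{eq: limit bound},
\[
\partial_\tau h=\tfrac12\Delta_Xh,\qquad |h(X,\tau)|\le\tau .
\]
The maximum principle for bounded solutions of the heat equation gives $|h(X,\tau)|\le\tau'$ whenever $0<\tau'<\tau$. So $h\equiv0$, and by the identity theorem $\varphi\equiv0$, a contradiction.

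Therefore $\kappa>0$ and $P(t)=\kappa^d\chi\big((y+t\omega)/\kappa\big)$. By the second part, the point $y/\kappa$ and the direction $\omega$ have the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: line}]
By Lemma~\ref{lem: patch}, the assumed vanishing holds on all of $V(\psi)$. Fix $b\in\R^n$. For $0<\varepsilon<1$, the functions $u_j(\cdot+i\varepsilon b)$ are non-zero waves, and they are bounded by \eqref{eq: bernstein}. We apply Proposition~\ref{prop: half-plane} to them, with $\chi=\psi(\cdot+i\varepsilon b)$. This gives $y_\varepsilon\in\R^n$ and $\omega_\varepsilon\in S^{n-1}$ such that
\[
q_\varepsilon(t)=\psi(y_\varepsilon+t\omega_\varepsilon+i\varepsilon b)
\]
has no zero in $\HH$. After a real shift of $t$ we may assume $y_\varepsilon\perp\omega_\varepsilon$.

The points $y_\varepsilon$ are bounded. Otherwise, along a suitable sequence, $|y_\varepsilon|^{-d}q_\varepsilon(|y_\varepsilon|t)$ would converge to $\psi_d(e+t\omega)$ for some orthonormal vectors $e,\omega$. This real polynomial of degree $d$ has no real zero, so it has a zero in $\HH$, contrary to Hurwitz's theorem.

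Choose a sequence $\varepsilon\to0$ with $y_\varepsilon\to y$ and $\omega_\varepsilon\to\omega$, and put
\[
q(t)=\psi(y+t\omega),\qquad r(t)=(b\cdot\nabla\psi)(y+t\omega).
\]
By Hurwitz's theorem, $q$ has no zero in $\HH$. Since $q$ is real, the line $y+\R\omega$ is real-rooted.

The last assertion follows by the Hermite--Biehler argument. The zeros of $q_\varepsilon^*(t)=\psi(y_\varepsilon+t\omega_\varepsilon-i\varepsilon b)$ are the conjugates of those of $q_\varepsilon$, and the two polynomials have the same leading coefficient. Hence $|q_\varepsilon|\ge|q_\varepsilon^*|$ on $\HH$. By Taylor's formula,
\[
\frac{|q_\varepsilon|^2-|q_\varepsilon^*|^2}{4\varepsilon}\longrightarrow-\Ima(r\overline q),
\]
so $\Ima(r/q)\le0$ on $\HH$. Near a real pole of order at least two, the imaginary part of a rational function takes both signs in $\HH$. Thus all poles of $r/q$ are simple, and $r$ vanishes at every multiple zero of $q$.
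\end{proof}

\section{Preliminaries on algebraic ovaloids}\label{sec: ovaloids}
The two lemmas of this section together prove Proposition~\ref{prop: ovaloid}. Let $\Sigma=\partial D$ be an algebraic ovaloid, with $D$ convex.

\begin{lem}\label{lem: irreducible}
The polynomial $\psi$ in Definition~\ref{def: ovaloid} can be chosen irreducible.
\end{lem}
\begin{proof}
Factor $\psi$ into irreducible polynomials over $\R$. Each factor is elliptic. Since $\nabla\psi\ne0$ on $\Sigma$, the real zero sets of the factors are pairwise disjoint, and each factor has non-zero gradient at its real zeros. As $\Sigma$ is connected, it is the real zero set of a single factor.

If this factor were reducible over $\C$, it would be a constant multiple of $q\bar q$, where $\bar q$ is obtained from $q$ by conjugating the coefficients. The gradient of $q\bar q$ vanishes at every real zero, so this is impossible.
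\end{proof}

\begin{lem}\label{lem: degree two}
Let $\psi$ be as in Definition~\ref{def: ovaloid}, and assume that it satisfies the conclusion of Theorem~\ref{thm: line}. Then $D$ is an ellipsoid.
\end{lem}
\begin{proof}
The polynomial $\psi$ does not vanish identically on any real line. So $\Sigma$ contains no segment, and $D$ is strictly convex. A line that meets $D$ meets $\Sigma$ in exactly two points, and it is transversal there because tangent hyperplanes are disjoint from $D$. Any other line either misses $\Sigma$ or is tangent to it at a single point.

Suppose that $d=\deg\psi\ge3$. Then a real-rooted line must be tangent at a point $a\in\Sigma$, and $\psi$ has a zero of multiplicity $d$ at $a$ along the line. If $\omega$ is the direction of the line, this gives $\omega\cdot\nabla^2\psi(a)\,\omega=0$. So the second fundamental form of $\Sigma$ at $a$ vanishes in the direction $\omega$. For $n\ge3$ this contradicts convexity and positivity of the Gaussian curvature.

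For $n=2$, the curvature is an analytic function on the closed curve $\Sigma$, and it is not identically zero. So it has finitely many zeros. Choose $b$ with $b\cdot\nabla\psi\ne0$ at each of them. For this $b$, no line satisfies the conclusion of Theorem~\ref{thm: line}, which is again a contradiction.

Hence $d\le2$. A non-singular quadric that bounds a bounded domain bounds an ellipsoid.
\end{proof}

\section{Proof of Theorem~\ref{thm: ellipsoid}}\label{sec: ellipsoid}
Let $D=\{\psi<0\}$ be an ellipsoid, where $\psi$ is an irreducible elliptic polynomial of degree two. Let $G$ be the inverse of the Dirichlet operator $-\Delta$ on $L^2(D)$. Denote by $\mathcal P_m$ the space of polynomials of degree at most $m$, and by $\Pi_m$ the orthogonal projection onto it.

We use Fischer's classical argument; see \cite{KS,Render}. The map $q\mapsto-\Delta(\psi q)$ sends $\mathcal P_{m-2}$ to itself. It is injective by the maximum principle, hence bijective. Therefore $G\mathcal P_{m-2}\subset\mathcal P_m$.

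Let $u=k^2Gu$ be an eigenfunction, and put $E_m=\|u-\Pi_mu\|_{L^2(D)}$. Then
\[
E_m\le\|u-k^2G\Pi_{m-2}u\|_{L^2(D)}\le k^2\,\|G(I-\Pi_{m-2})\|\,E_{m-2}.
\]
The operator $G$ is compact and the polynomials are dense, so $\|G(I-\Pi_m)\|\to0$. It follows that $E_m^{1/m}\to0$.

For every $R>0$ there is a constant $C_R$ such that
\[
\max_{|z|\le R}|q(z)|\le C_R^{\,m+1}\|q\|_{L^2(D)}\qquad\text{for all $m$ and all }q\in\mathcal P_m ,
\]
as one sees by expanding $q$ in products of Legendre polynomials on a cube inside $D$. Since $\|\Pi_mu-\Pi_{m-1}u\|_{L^2(D)}\le E_{m-1}$, the polynomials $\Pi_mu$ converge locally uniformly on $\C^n$. Their limit is an entire extension of $u$. It is a wave by the identity theorem, and it vanishes on $\partial D$. By Theorem~\ref{thm: herglotz}, it is a Herglotz wave.\qed

\section{Proof of Theorems~\ref{thm: local} and~\ref{thm: main}}\label{sec: main}

\begin{proof}[Proof of Theorem~\ref{thm: local}]
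Take an irreducible defining polynomial $\psi$, as provided by Proposition~\ref{prop: ovaloid}. Every non-empty open subset of $\Sigma$ is a patch of $\psi$.

If there is no $k_0$ as claimed, then one of the two assertions fails for a sequence of non-zero waves $u_j$ with $k_j\to\infty$. If (1) fails, these waves are bounded by Theorem~\ref{thm: herglotz}. If (2) fails, they are bounded by assumption. In both cases Theorem~\ref{thm: line} applies, and Proposition~\ref{prop: ovaloid} shows that $\Sigma$ bounds an ellipsoid. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
``$(1)\Rightarrow(2)$'': This is Theorem~\ref{thm: ellipsoid}.

``$(2)\Rightarrow(3)$'': The square root of each Dirichlet eigenvalue is a non-scattering wave number, and there are infinitely many eigenvalues.

``$(3)\Rightarrow(4)$'': A non-zero Herglotz wave is real-analytic, so it does not vanish identically in $D$. If it vanishes on $\partial D$, its restriction to $D$ is a Dirichlet eigenfunction.

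``$(4)\Rightarrow(1)$'': By the identity theorem, a real-analytic extension of an eigenfunction is a wave, and it vanishes on $\partial D$. The Dirichlet spectrum is discrete, so the wave numbers of these extensions are unbounded. By part (1) of Theorem~\ref{thm: local}, $D$ is an ellipsoid.
\end{proof}

\section{Appendix}

\subsection{Gaussian integrals on the sphere}
Let $\mu$ be the rotation invariant probability measure on $S^{n-1}$, and let $e\in S^{n-1}$. Below, $c$ and $C$ denote positive constants that depend only on $n$. For $0<\delta\le2$, the measure of the cap $\{|\theta-e|\le\delta\}$ lies between $c\delta^{n-1}$ and $C\delta^{n-1}$. Hence the integral
\[
I(a)=\int_{S^{n-1}}\exp\big(-a|\theta-e|^2\big)\,d\mu(\theta)
\]
satisfies
\begin{equation}\label{eq: gaussian}
I(a)\le Ca^{-\frac{n-1}2}\quad(a>0),\qquad I(a)\ge ca^{-\frac{n-1}2}\quad(a\ge\tfrac18).
\end{equation}
The first bound follows by integrating over the level sets. For the second, restrict the integral to the cap with $\delta=(2a)^{-1/2}$.

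Let $u$ be a wave and $x\in\R^n$. The average of $u(x+\cdot)$ over rotations is a smooth radial wave, and such a wave is determined by its value at the origin. Thus
\[
\int u(x+\sigma\theta)\,d\mu(\theta)=u(x)\int \exp(ik\sigma\,e\cdot\theta)\,d\mu(\theta),\qquad\sigma\in\R .
\]
Both sides are entire in $(x,\sigma)$. We replace $\sigma$ by $i\sigma$ and use the symmetry $\theta\mapsto-\theta$ together with $e\cdot\theta=1-\frac12|\theta-e|^2$. This gives
\begin{equation}\label{eq: mean value}
\int u(z+i\sigma\theta)\,d\mu(\theta)=u(z)\,\exp(k\sigma)\,I(k\sigma/2),\qquad z\in\C^n,\ \sigma>0 .
\end{equation}

\subsection{Proof of Lemma~\ref{lem: depth}}
Let $W=m_u(z)w(z)>0$ be the maximum. Write $\Ima z=se$ with $s>0$ and $e\in S^{n-1}$, and put
\[
\rho=1+|z|,\qquad\sigma=\rho/4 .
\]
We may assume $s\le\rho/8$, since otherwise there is nothing to prove.

Consider the points $z_\theta=z+i\sigma\theta$ with $\theta\in S^{n-1}$. They satisfy $|\Ima z_\theta|\ge\rho/8$ and $1+|z_\theta|\le5\rho/4$. So $w(z_\theta)\ge c/\rho$, and by maximality
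\[
m_u(z_\theta)\le CW\rho .
\]
Also $|\Ima z_\theta|^2=(s+\sigma)^2-s\sigma|\theta-e|^2$. Since $\sigma/(s+\sigma)\ge2/3$, this gives
\[
|\Ima z_\theta|\le s+\sigma-\frac{s\sigma}{2(s+\sigma)}|\theta-e|^2\le s+\sigma-\frac s3|\theta-e|^2 .
\]
We insert these two bounds in \eqref{eq: mean value} and apply \eqref{eq: gaussian}, noting that $k\sigma/2\ge1/8$:
\[
m_u(z)\le CW\rho\,\frac{I(ks/3)}{I(k\sigma/2)}\le CW\rho\Big(\frac\rho s\Big)^{\frac{n-1}2}.
\]
On the other hand, $m_u(z)=W/w(z)=W\rho\,(\rho/s)^n$. Hence $(\rho/s)^{(n+1)/2}\le C$, which is the assertion.\qed

\end{document}
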